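# First-order transitions in spin-$S$ Ising models with multispin interactions: a proof from $S=1$ to continuous spins

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spin-$S$ Ising models in which $p$ consecutive spins interact, on the chain and on the square lattice. For the chain, we obtain the free energy in the limit $p\to\infty$. For the square lattice, simulations indicated a first-order transition for $S\le2$ and $p=3,4,5$. We prove that such a transition occurs for all $p\ge p_0$ and all $S\ge1$, including continuous spins, with $p_0$ independent of $S$. The same holds with a ferromagnetic two-body interaction of any fixed strength. Without that interaction, we determine the transition temperature as $p\to\infty$, uniformly in $S$, and show that the latent heat is at least $(\sqrt2-o(1))J$. For continuous spins, $2J/T_{\rm c}=\log(2p\log p)+o(1)$ and the latent heat tends to $2J$.

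## I. Introduction

The Ising model [1] has no phase transition on the chain and a continuous one on the square lattice [2]. Interactions among $p\ge3$ spins can change this picture. The $S=1/2$ chain remains solvable [3], while the triangular-lattice model with three-body interactions belongs to a different universality class [4].

On the square lattice, the $S=1/2$ models with multispin interactions along rows and columns are self-dual [5], and numerical work shows that long interactions can make the transition discontinuous [6]. Perković and Placke recently classified two-dimensional multispin ferromagnets with $S=1/2$ and proved that one class has a phase transition [7].

Larger spins were considered by Suzuki [8]. His multicanonical simulations for $S\le2$ and $p=3,4,5$ showed first-order transitions, with an irregular dependence of $T_{\rm c}$ on $p$. He expected $T_{\rm c}$ to have a finite limit as $S\to\infty$, and the transition to stay first order under a weak two-body coupling. We know of no proof of a first-order transition in this model for any $S$ or $p$.

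A standard way to prove such transitions is to exclude intermediate values of an observable [9–11]. It relies on reflection positivity, which is not known for these interactions. We keep that strategy, but obtain the contour bound by sorting all translates and reflections of an event, using the many-function Ahlswede–Daykin inequality [12–14]. A related comparison of an event with its mirror image, through the four-function inequality, appears in work on the hard-core model [15].

In this paper, we prove the first-order transition for every $S\ge1$ and all large $p$, and confirm both of Suzuki's expectations in that range. We also find the transition temperature asymptotically. The threshold $p_0$ is large and is not computed, and our argument does not cover $S=1/2$.

Section II treats the chain and provides estimates for a single interaction term. Section III contains the main results, Theorems 1 and 2, for the square lattice. Section IV is a summary.

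## II. One-Dimensional Systems

We first fix the notation, then estimate the entropy needed to make one interaction term large, and finally compute the free energy of the chain.

### A. Model

Spins take values in $\{-1,-1+1/S,\dots,1\}$, or in $[-1,1]$ when $S=\infty$. Unless stated otherwise, $S\in\{1,\frac32,2,\dots,\infty\}$. A *bond* $e$ is a set of $p$ consecutive sites, and $s_e=\prod_{x\in e}s_x$. The chain has energy
$$E_{\rm chain}=-J\sum_e s_e .$$
We set $J=k_{\rm B}=1$ and $\beta=1/T$.

Let $Z$ be the uniform *average* of $e^{-\beta E}$ over $N$ spins. The pressure $\psi(\beta)=\lim N^{-1}\log Z$ is convex, nonnegative and independent of boundary conditions. The internal energy is $u=-\psi'$. For finite $S$, the free energy is $f=-T[\psi+\log(2S+1)]$.

Write $s_x=r_x\sigma_x$, with modulus $r_x=|s_x|$ and an independent uniform sign $\sigma_x$. Put $R_e=\prod_{x\in e}r_x$ and $\sigma_e=\prod_{x\in e}\sigma_x$. Let $\lambda$ be the a priori law of a modulus, and let $\mathbb E_\lambda$ denote the product average. For finite $S$, each positive modulus has weight $1/(S+\frac12)$.

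Throughout, $o(1)$ refers to $p\to\infty$ and is **uniform in $S$**.

We often use Finner's inequality [16]. If the functions $F_i\ge0$ depend on independent variables, and each variable enters at most $m$ of them, then
$$\mathbb E_\lambda\prod_iF_i\le\prod_i(\mathbb E_\lambda F_i^m)^{1/m}.\tag{1}$$

### B. Single-bond estimates

Define
$$I(h)=-\log\mathbb E_\lambda e^{-h(1-r)},\qquad \Lambda=\log\!\big[(S+\tfrac12)(1-p^{-p/S})\big],\qquad h_0=\frac{p}{\sqrt{\log p}},$$
with $\Lambda=\log(p\log p)$ for $S=\infty$. The function $I$ is increasing.

**Lemma 1.**

(i) $\log\frac32-o(1)\le\Lambda\le(1+o(1))\log p$.

(ii) $I(h)=(1+o(1))\Lambda$ for $h_0\le h\le p\log^2p$.

(iii) For fixed $0<\eta<1$ and $C>0$,
$$I((1-\eta)p\Lambda)\ge\Lambda+\log(1-\eta)-o(1),\qquad I(p(\Lambda+C))\le\Lambda+o(1).$$

*Proof.* Let $I_0(h)=\log[(S+\frac12)(1-e^{-h/S})]$, read as $\log h$ for $S=\infty$. Then $\Lambda=I_0(p\log p)$. Summing a geometric series gives
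$$I_0(h)\le I(h)\le I_0(h)-\log(1-e^{-h}).$$

If $S\le p/\log p$, both $\Lambda$ and $I(h)$ equal $\log(S+\frac12)+o(1)$ for all $h\ge h_0$, and the claims follow.

If $S>p/\log p$, then $\Lambda=\log p+O(\log\log p)$. The claims now follow from $0\le I_0(h')-I_0(h)\le\log(h'/h)$ for $h'\ge h$. ∎

**Lemma 2.** $p^{-1}\log\mathbb E_\lambda e^{p\Lambda R_e}=o(1)$.

*Proof.* The left side is nonnegative. Put $Y=\sum_{x\in e}(1-r_x)$, so that $R_e\le e^{-Y}$. Fix $0<\eta<1$ and split the average into three parts.

- For $Y\ge2\log\log p$, we have $\Lambda R_e=o(1)$.
- The range $\eta\le Y<2\log\log p$ has probability at most $e^{2h_0\log\log p-pI(h_0)}=e^{-(1-o(1))p\Lambda}$. The integrand there is at most $\exp(p\Lambda e^{-\eta})$, so this part is at most 1 for large $p$.
- For $Y<\eta$, we have $e^{-Y}\le1-(1-\eta)Y$. This part is at most $e^{p[\Lambda-I((1-\eta)p\Lambda)]}\le e^{p[-\log(1-\eta)+o(1)]}$.

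Since $\eta$ is arbitrary, the lemma follows. ∎

### C. Free energy

**Proposition.** For fixed finite $S$ and $T>0$, the chain satisfies
$$\lim_{p\to\infty}f=-T\log\max\{2S+1,\ 2\cosh\beta\}.$$

*Proof.* With open boundaries the $\sigma_e$ are independent. The sign average therefore gives $\prod_e\cosh(\beta R_e)\le e^{b\sum_eR_e}$, where $b=\log\cosh\beta$. By Eq. (1) and Lemma 2,
$$\psi\le p^{-1}\log\mathbb E_\lambda e^{pbR_e}\le(b-\Lambda)_++o(1).$$
Conversely, $\psi\ge0$, and keeping only $r\equiv1$ gives $\psi\ge b-\log(S+\frac12)$. Finally, $\Lambda\to\log(S+\frac12)$. ∎

The chain thus develops a kink only in the limit $p\to\infty$.

## III. Two-dimensional Systems

On the square lattice, a kink is present already at finite $p$. We define the model and an order parameter, prove a contour bound, and then derive the transition and its location.

### A. Model and order parameter

Take an $L\times L$ torus, with $N=L^2$ and $L$ a multiple of $p$. The energy is
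$$E_{\rm sq}=-\sum_es_e-J_2\sum_{\langle xy\rangle}s_xs_y,\qquad 0\le J_2\le j.\tag{2}$$
The first sum runs over the $2N$ horizontal and vertical bonds, and the second over nearest neighbors. The model of Ref. [8] has $J_2=0$. The bound $j$ is fixed, and constants may depend on it. Error terms are uniform in $J_2$, in the stated range of $\beta$, and in all sufficiently large $L$.

Let $W(r)$ be the average of $e^{-\beta E_{\rm sq}}$ over the signs. The moduli have the law $d\mu=Z^{-1}W\prod_xd\lambda(r_x)$, with expectation $\mathbb E$. Gibbs averages over the signs at fixed $r$ are written $\langle\cdot\rangle_r$.

We work at inverse temperatures
$$\beta\ge\beta_1:=\frac{\Lambda}{16(1+j)}.$$
For large $p$, Lemma 1 gives $\kappa:=\frac14\beta\tanh\beta\ge\kappa_0$, with $\kappa_0=\kappa_0(j)>0$. Let $H$ be the binary entropy in natural units. Fix $\delta=\delta(j)>0$ so small that
$$\sqrt\delta\le\tfrac1{160},\qquad H(2\delta)\le\tfrac1{80}\kappa_0\sqrt\delta.\tag{3}$$

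A site $x$ is a *defect* if $r_x<1-\epsilon$, where $\epsilon=1/(20p)$. Let $n_z$ count the defects in the square $B_z=z+\{0,\dots,p-1\}^2$. We call $z$ *ordered* if $n_z<\delta p^2$. Our order parameter $X$ is the fraction of ordered sites.

The $2p$ rows and columns of $B_z$ are bonds, which we call its *lines*. Let $\bar R_z$ be the mean of $R_\ell$ over these lines, and put
$$M=\frac1N\sum_z\bar R_z=\frac1{2N}\sum_eR_e.$$
A line with $m$ defects has $R_\ell\le1-m\epsilon/2$. Hence
$$1-\bar R_z\ge\frac{n_z}{40p^2}.\tag{4}$$

We need one more observable. Prolong a line $\ell$ by $k=\lfloor p/4\rfloor$ sites at each end to obtain $\ell^+$, and put $\Pi_\ell=\prod_{x\in\ell^+}r_x$. Let $v$ equal 1 on $[0,\frac18]$ and 0 on $[\frac14,1]$, and be linear in between. Define $V_z$ as the mean of $v(\Pi_\ell)$ over the lines of $B_z$.

We call $z$ *exceptional* if it is of at least one of the following types.

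- **Type I:** $n_z\le2\delta p^2$ and $V_z\ge\frac12\sqrt\delta$.
- **Type II:** $n_z\ge\delta p^2$ and $V_z\le\frac34\sqrt\delta$.

In particular, every $z$ with $\delta p^2\le n_z\le2\delta p^2$ is exceptional.

### B. Methods

We use three known inequalities.

First, at fixed $r$ the signs form a ferromagnet. The Griffiths–Kelly–Sherman inequalities [17] state that products of signs have nonnegative means and covariances. Their means therefore increase with every coupling. In particular,
$$\langle\sigma_e\rangle_r\ge\tanh(\beta R_e)\ge R_e\tanh\beta.\tag{5}$$

Second, a function is *supermodular* if $\Phi(r\vee r')+\Phi(r\wedge r')\ge\Phi(r)+\Phi(r')$, where $\vee$ and $\wedge$ are the sitewise maximum and minimum. Nonnegative mixed second derivatives suffice for this. If $\log W$ is supermodular, increasing functions have nonnegative covariance under $\mu$. This is the FKG inequality [18].

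Third, given configurations $r^1,\dots,r^m$, let $r^{[i]}$ take the $i$th largest of their values at each site. This sorting can be done by repeated pairwise operations $(\vee,\wedge)$, so a supermodular $\Phi$ satisfies
$$\sum_i\Phi(r^i)\le\sum_i\Phi(r^{[i]}).\tag{6}$$
The theorem of Rinott–Saks and Aharoni–Keich [13,14] states that nonnegative functions $F_i,\tilde F_i$ on a finite product of totally ordered sets satisfy
$$\prod_iF_i(r^i)\le\prod_i\tilde F_i(r^{[i]})\ \text{ for all }r^1,\dots,r^m\quad\Longrightarrow\quad\prod_i\sum_rF_i(r)\le\prod_i\sum_r\tilde F_i(r).\tag{7}$$

The FKG property of absolute values is a familiar tool; see, for example, Ref. [19]. We need a strict version.

**Lemma 3.** The function $\log W-\kappa\sum_eR_e^2$ is supermodular, and
$$r_x\partial_x\log W\ge4\kappa\sum_{e\ni x}R_e^2.$$

*Proof.* Let $a$ run over bonds and nearest-neighbor pairs, with sign couplings $K_a=\beta R_a$ and $K_a=\beta J_2R_a$, respectively. For $x\ne y$,
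$$r_x\partial_x\log W=\sum_{a\ni x}K_a\langle\sigma_a\rangle_r,$$
$$r_xr_y\partial_x\partial_y\log W=\sum_{a\ni x,y}K_a\langle\sigma_a\rangle_r+\sum_{a\ni x,\ a'\ni y}K_aK_{a'}\,{\rm Cov}_r(\sigma_a,\sigma_{a'}).$$
All terms are nonnegative, and $K_e\langle\sigma_e\rangle_r\ge4\kappa R_e^2$ by Eq. (5). Since $r_xr_y\partial_x\partial_yR_e^2=4R_e^2$ for $x,y\in e$, both claims follow. They extend to vanishing moduli by continuity. ∎

The next lemma replaces the chessboard estimate. Number the sites of each bond consecutively as $e_1,\dots,e_p$.

**Lemma 4.** Let $D$ be a set of bonds and $P$ a set of sites such that, for every $i$,
$$\sum_{e\in D}\big(\mathbf 1[e_i\in P]+\mathbf 1[e_{p+1-i}\in P]\big)\ge\tfrac45|D|.\tag{8}$$
Let $A$ be the event that $P$ contains no defect and $R_e\le\frac12$ for all $e\in D$. Then $\mu(A)\le e^{-\kappa|D|/10}$.

*Proof.* Suppose first that $S$ is finite. Translations, rotations and reflections form a group $G$ of order $8N$ that preserves $W$. For each $\tau\in G$, take any configuration $r^\tau\in\tau A$. We call these configurations replicas.

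Fix a bond $b$. Exactly four elements of $G$ map a given bond onto $b$. Two of them preserve the numbering and two reverse it. Consider the $4|D|$ replicas with $b\in\tau D$. Their values of $R_b^2$ sum to at most $|D|$. By Eq. (8), at each site of $b$ at least $\frac85|D|$ of them have no defect.

Sort only these replicas. At least $\frac85|D|$ of the sorted ones have no defect on $b$, and hence have $R_b^2\ge(1-\epsilon)^{2p}\ge\frac9{10}$. The sum of $R_b^2$ has thus increased by at least
$$\big(\tfrac85\cdot\tfrac9{10}-1\big)|D|\ge\tfrac25|D|.$$
Now sort all $8N$ replicas. The result is the same as without the preliminary sorting. Since $R_b^2$ is supermodular, this step cannot decrease the sum.

Add these gains over the $2N$ bonds, and apply Eq. (6) to the function in Lemma 3. This gives
$$\prod_\tau W(r^\tau)\le e^{-\frac45\kappa N|D|}\prod_iW(r^{[i]}).$$
Sorting preserves the product of the a priori weights. We may therefore apply Eq. (7) with $F_\tau=\mu\mathbf 1_{\tau A}$ and $\tilde F_i=e^{-\kappa|D|/10}\mu$. It yields $\mu(A)^{8N}\le e^{-\frac45\kappa N|D|}$, as required.

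The case $S=\infty$ follows by letting $S\to\infty$ at fixed $L,p,\beta$, because $W$ is continuous and the boundary of $A$ has Lebesgue measure zero. ∎

**Lemma 5.** There is $c>0$ such that the following holds for large $p$ and $\beta\ge\beta_1$. If no bond meets two of the squares $B_{z_1},\dots,B_{z_n}$, then
$$\mu(z_1,\dots,z_n\text{ are all exceptional})\le e^{-cp^2n}.$$

*Proof.* At least half of the sites have the same type, and there are at most $2^n$ subsets to consider. It therefore suffices to prove such a bound for each type separately.

*Type I.* Each square has at least $\sqrt\delta\,p$ lines with $\Pi_\ell<\frac14$. Give such a line the coordinates $[1,p]$. The intervals $[1-k,\lceil p/2\rceil]$ and $[\lfloor p/2\rfloor+1,p+k]$ cover $\ell^+$, so on one of them the product of the moduli is below $\frac12$.

If this is the left interval, select the bonds
$$[t+1,t+p],\qquad-\lfloor p/2\rfloor\le t\le-k.$$
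Otherwise select their mirror images. We obtain more than $p/4$ bonds, all with $R_e<\frac12$. For each of them and each $i$, at least one of $e_i,e_{p+1-i}$ lies in the square.

Now specify, in every square, the defects, the lines with $\Pi_\ell<\frac14$, and the chosen side of each such line. There are at most $e^{H(2\delta)p^2}3^{2p}$ choices per square. Let $D$ be the set of selected bonds, and let $P$ be the set of nondefect sites in the squares. Then $|D|\ge n\sqrt\delta\,p^2/4$.

The squares contain at most $2\delta p^2n\le|D|/20$ defects, by Eq. (3). Each defect removes at most four terms from the sum in Eq. (8), so that condition holds. Lemma 4 bounds the total probability by
$$\exp\!\Big(n\big[H(2\delta)p^2+2p\log3-\tfrac1{40}\kappa_0\sqrt\delta\,p^2\big]\Big).$$
By Eq. (3), this has the required form.

*Type II.* Each square has at most $\frac32\sqrt\delta\,p$ lines with $\Pi_\ell\le\frac18$. These have at most $\frac9{16}\delta p^2$ crossings. Hence at least $\frac7{16}\delta p^2$ defects lie on a line with $\Pi_\ell>\frac18$.

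For a set $Q$ of sites in the squares, let $A_Q$ be the event that every $x\in Q$ is a defect lying on such a line of its square. Let $d$ be the smallest multiple of $1/S$ exceeding $\epsilon$, and let $d=\epsilon$ when $S=\infty$.

On $A_Q$, fix $x\in Q$ and replace $r_x$ by $r_x+d$. Since $x$ is a defect and $r_x>0$, this is an injection that preserves the a priori weight. It increases all moduli weakly, so it maps $A_Q$ into $A_{Q\setminus\{x\}}$.

The site $x$ belongs to more than $p/4$ bonds inside $\ell^+$, and these have $R_e>\frac18$ throughout the increase. Lemma 3 then gives $\partial_x\log W\ge\kappa p/64$. By induction,
$$\mu(A_Q)\le e^{-\kappa pd|Q|/64}.$$

The quantity $\kappa pd$ diverges uniformly in $S$. If $S\le p/\log p$, then $pd\ge\log p$ and $\kappa\ge\kappa_0$. Otherwise $pd\ge\frac1{20}$ and $\beta_1\to\infty$. Summing over the at most $2^{p^2n}$ sets $Q$ with $|Q|\ge\frac7{16}\delta p^2n$ completes the proof. ∎

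**Lemma 6.** For $\beta\ge\beta_1$, we have $\mathbb E[X(1-X)]=o(1)$.

*Proof.* Divide the torus into $p\times p$ cells, and call a cell *bad* if it contains an exceptional site. Among any $n$ cells, at least $n/25$ have mutual distance at least three in cell units. By Lemma 5, all $n$ cells are bad with probability at most $\eta^n$, where $\eta=(p^2e^{-cp^2})^{1/25}=o(1)$.

The defect counts of neighboring sites differ by at most $p\le\delta p^2$. Thus every lattice edge from an ordered to a nonordered site ends at an exceptional site. The duals of these edges decompose into cycles.

Suppose $z$ is ordered and $z'$ is not. A path between them crosses some cycle an odd number of times. The exceptional sites along this cycle occupy a connected set of $n\ge1$ bad cells, where diagonal contacts count as connections.

If $n<L/(2p)$, the cycle does not wind around the torus, and it encloses $z$ or $z'$. Otherwise the whole torus has diameter $O(n)$ in cell units. In both cases the set lies within $O(n)$ cells of $z$ or $z'$. There are at most $C^n$ such sets, with $C$ an absolute constant. Hence
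$$\mu(z\text{ ordered},\ z'\text{ not ordered})\le\sum_{n\ge1}(C\eta)^n=o(1).$$
Averaging over $z$ and $z'$ proves the lemma. ∎

### C. Results

We first establish the transition for general $J_2$. We then set $J_2=0$ and determine the transition temperature and the latent heat.

**Theorem 1.** For every $j\ge0$, there are $p_0$ and $Q_0>0$ with the following property. For all $p\ge p_0$, all $S\in\{1,\frac32,\dots,\infty\}$ and all $0\le J_2\le j$, the internal energy of model (2) jumps by at least $Q_0$ at some temperature $0<T_{\rm c}<\infty$.

Both theorems use the conditional energy $\mathcal E(r)=-\langle E_{\rm sq}\rangle_r/N$, together with a standard fact. If $\beta_L\to\beta_{\rm c}$ as $L\to\infty$, then at inverse temperature $\beta_L$,
$$\operatorname{dist}\big(\mathcal E,\,[\psi'_-(\beta_{\rm c}),\psi'_+(\beta_{\rm c})]\big)\to0\quad\text{in mean square}.\tag{9}$$
For the bounded variable $-E_{\rm sq}/N$, this follows from the exponential Chebyshev inequality and the locally uniform convergence of the pressure. It passes to $\mathcal E$ by Jensen's inequality.

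*Proof of Theorem 1.* We first find a temperature at which $\mathbb EX=\frac12$.

By Lemma 1, $\lambda(r\ge1-\epsilon)\le e^{h_0\epsilon-I(h_0)}=e^{-(1-o(1))\Lambda}$. A site is therefore ordered with a priori probability at most
$$\exp\!\big(p^2[H(\delta)-(1-\delta-o(1))\Lambda]\big)\le e^{-\Lambda p^2/2}.$$
We have $W\le e^{2\beta(1+j)N}$ and $Z\ge1$, and each site lies in $p^2$ squares. At $\beta_1$, Jensen's inequality and Eq. (1) give
$$\tfrac\Lambda2\,\mathbb EX\le N^{-1}\log\mathbb Ee^{\Lambda NX/2}\le\tfrac\Lambda8+p^{-2}\log2.$$
Thus $\mathbb EX\le\frac14+o(1)$ at $\beta_1$.

Next let $\beta\to\infty$ at fixed $S$ and $p$. Convexity gives $\mathbb E\mathcal E\ge(\beta N)^{-1}\log Z$. Restricting all spins to be near $+1$ shows that this tends to $2+2J_2$, uniformly in $L$. Since $\mathcal E\le2M+2J_2$, Eq. (4) gives $\mathbb EX\to1$.

By continuity, there are $\beta_L\ge\beta_1$, bounded in $L$, at which $\mathbb EX=\frac12$. Pass to a subsequence with $\beta_L\to\beta_{\rm c}$. By Lemma 6, $X$ is then $o(1)$ with probability $\frac12-o(1)$, and $1-o(1)$ with probability $\frac12-o(1)$.

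We now transfer this fluctuation to the energy. Let $\bar V=N^{-1}\sum_zV_z$. The expected fraction of exceptional sites is $o(1)$, by Lemma 5. A nonexceptional site has $V_z<\frac12\sqrt\delta$ if it is ordered, and $V_z>\frac34\sqrt\delta$ if it is not. Therefore
$${\rm Var}\,\bar V\ge\delta/64-o(1).\tag{10}$$

Every bond is a line of $p$ squares, so $N\bar V=\frac12\sum_\ell v(\Pi_\ell)$, where $\ell$ runs over all bonds. For $x\in\ell^+$, we have $-r_x\partial_xv(\Pi_\ell)\le64\Pi_\ell^2$ wherever the derivative exists.

The segment $\ell^+$ is covered by its two end bonds, and each of these satisfies $R_e\ge\Pi_\ell$. Moreover, each bond is an end bond of exactly two such segments. Together with the Griffiths inequalities and Eq. (5), this gives
$$-r_x\partial_x(N\bar V)\le64\sum_{e\ni x}R_e^2,\qquad r_x\partial_x(N\mathcal E)\ge\tanh\beta\sum_{e\ni x}R_e^2.$$

Put $c_1=(\tanh\beta_1)/64$. Both $\mathcal E+c_1\bar V$ and $-c_1\bar V$ are increasing in $r$, and their sum is $\mathcal E$. By Lemma 3 the FKG inequality applies, so ${\rm Var}\,\mathcal E\ge c_1^2\,{\rm Var}\,\bar V$. Equations (9) and (10) yield
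$$\psi'_+(\beta_{\rm c})-\psi'_-(\beta_{\rm c})\ge c_1\big(\sqrt\delta/4-o(1)\big).$$
For large $p$, the right side is bounded below by a positive constant depending only on $j$. ∎

From now on $J_2=j=0$. Let $g_p(\beta)$ be the pressure of the same model with $S=1/2$. It satisfies
$$2\tanh\beta\le g_p'\le2,\qquad2\beta-\log2\le g_p\le\log\cosh2\beta.\tag{11}$$
The lower bound on $g_p'$ is Eq. (5), and the lower bound on $g_p$ comes from the all-plus state. The upper bound on $g_p$ is the Cauchy–Schwarz inequality between rows and columns, which reduces the model to independent chains at coupling $2\beta$.

**Theorem 2.** For large $p$, there is a transition temperature $T_{\rm c}=1/\beta_{\rm c}$ such that, uniformly in $S\in\{1,\frac32,\dots,\infty\}$:

(a) $u=o(1)$ for all $T>T_{\rm c}$, while $u\le-\max\{\sqrt2,2\tanh\beta_{\rm c}\}+o(1)$ for all $T<T_{\rm c}$. In particular, the latent heat satisfies
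$$\max\{\sqrt2,2\tanh\beta_{\rm c}\}-o(1)\le\Delta Q\le2.$$

(b) $g_p(\beta_{\rm c})=\Lambda+o(1)$. In particular,
$$\operatorname{arccosh}e^\Lambda-o(1)\le2/T_{\rm c}\le\log(2e^\Lambda)+o(1).$$

*Proof. Step 1: bounds on $W$.* Let $F(K)$ be the logarithm of the sign average with bond couplings $K_e\ge0$. Let $g(\beta)=F(\beta\mathbf 1)/N$ be the finite-volume version of $g_p$. By the Griffiths inequalities, $F$ is supermodular in $K$.

Apply Eq. (6) to the $8N$ images of $K$ under $G$. Since $G$ is transitive on bonds, every sorted vector is constant, and each $K_e$ occurs four times. Hence $F(K)\le\frac12\sum_eg(K_e)$. Using the convexity of $g$ with $g(0)=0$ for the upper bound, and $|\partial F/\partial K_e|\le1$ for the lower bound, we obtain
$$Ng(\beta)-\beta\sum_e(1-R_e)\le\log W\le\frac{g(\beta)}2\sum_eR_e=g(\beta)\sum_z\bar R_z.\tag{12}$$
Since $1-R_e\le\sum_{x\in e}(1-r_x)$, it follows that
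$$N^{-1}\log Z\ge\max\{0,\ g(\beta)-I(2\beta p)\}.\tag{13}$$

*Step 2: $\bar R_z$ is close to 0 or 1.* Let $\beta_1\le\beta\le2\Lambda$. Call a line *strong* if $R_\ell\ge1/\log p$, and let $\theta_z$ be the fraction of $B_z$ covered by its strong lines.

On a union $U$ of strong lines, $\sum_{x\in U}(1-r_x)\le2p\log\log p$. For a given $U$, this has a priori probability at most $\exp[2ph_0\log\log p-I(h_0)|U|]$. Summing over the $4^p$ sets of lines and using Lemma 1 gives
$$p^{-2}\log\mathbb E_\lambda e^{p^2\Lambda\theta_z}\le o(\Lambda).$$
Jensen's inequality and Eqs. (1), (12) and (13) now imply
$$\mathbb E[\Lambda\theta_z-g\bar R_z]\le N^{-1}\log\mathbb E\,e^{\sum_z(\Lambda\theta_z-g\bar R_z)}\le o(\Lambda)-(g-\Lambda)_+.$$

Let $\alpha$ and $\alpha'$ be the fractions of strong rows and strong columns, and let $\bar\alpha$ be their mean. Then $\theta_z=\alpha+\alpha'-\alpha\alpha'\ge2\bar\alpha-\bar\alpha^2$. Also $\bar\alpha\ge\bar R_z-1/\log p$. Therefore $\theta_z\ge\bar R_z+\bar R_z(1-\bar R_z)-2/\log p$, and substitution gives
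$$\Lambda\,\mathbb E[\bar R_z(1-\bar R_z)]+(\Lambda-g)_+\mathbb E\bar R_z+(g-\Lambda)_+\mathbb E[1-\bar R_z]=o(\Lambda).\tag{14}$$
All three terms are nonnegative, so each is $o(\Lambda)$.

*Step 3: the jump.* If $\bar R_z>1-\delta/40$, then $z$ is ordered, by Eq. (4). If $\bar R_z\le\frac1{16}$, at least half of the lines have $\Pi_\ell\le\frac18$. Then $V_z\ge\frac12$, so $z$ is nonordered or exceptional. Equation (14) and Lemma 5 thus give $\mathbb E|M-X|=o(1)$.

We have $g(\beta_1)\le\Lambda/8$ and $g(2\Lambda)\ge4\Lambda-\log2\ge2\Lambda$. By Eq. (14), $\mathbb EX$ is $o(1)$ at $\beta_1$ and $1-o(1)$ at $2\Lambda$. Choose $\beta_L$ in between with $\mathbb EX=\frac12$, and let $\beta_{\rm c}$ be a limit point.

By Lemma 6, $M$ is within $o(1)$ of each of the values 0 and 1 with probability $\frac12-o(1)$. Equation (5) gives $2M^2\tanh\beta\le\mathcal E\le2M$. Hence, by Eq. (9),
$$\psi'_-(\beta_{\rm c})=o(1),\qquad\psi'_+(\beta_{\rm c})\ge2\tanh\beta_{\rm c}-o(1).\tag{15}$$

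*Step 4: the location.* Define $\beta_*$ by $g_p(\beta_*)=\Lambda$. By Eq. (11), $\beta_*>0.48$ for large $p$, and $2\beta_*\le\Lambda+\log2$. Each site lies in $2p$ bonds, so Eqs. (1) and (12) and Lemma 2 give
$$\psi(\beta_*)\le p^{-1}\log\mathbb E_\lambda e^{p\Lambda R_e}=o(1).$$

Fix $a>0$. If $\beta_{\rm c}\le\beta_*-a$, convexity and Eq. (15) give $\psi(\beta_*)\ge a(2\tanh\beta_1-o(1))$. This is impossible for large $p$.

If $\beta_{\rm c}\ge\beta_*+a$, they give $\psi(\beta_*+a)=o(1)$. However, Eqs. (11) and (13) and Lemma 1(iii) give $\psi(\beta_*+a)\ge2a\tanh\beta_*-o(1)$. This is again impossible.

Thus $\beta_{\rm c}=\beta_*+o(1)$. Together with Eq. (11), this proves (b).

*Step 5: the bound $\sqrt2$.* The self-duality of the $S=1/2$ model [5] states that
$$g_p(\beta)=g_p(\tilde\beta)+\log\sinh2\beta\qquad\text{when }\sinh2\beta\,\sinh2\tilde\beta=1.$$
At the self-dual point $\beta_{\rm sd}=\frac12\log(1+\sqrt2)<0.45$, the two one-sided derivatives of $g_p$ therefore sum to $2\sqrt2$. By convexity, $g_p'\ge\sqrt2$ for $\beta>\beta_{\rm sd}$.

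Since $\log W$ is convex in $\beta$, Eq. (12) gives, for $\beta>\beta_{\rm sd}$,
$$\mathcal E\ge\frac{g(\beta)-g(\beta_{\rm sd})-2\beta(1-M)}{\beta-\beta_{\rm sd}}.$$
By Step 4, the ratio $\beta_{\rm c}/(\beta_{\rm c}-\beta_{\rm sd})$ is positive and bounded. Apply Eq. (9) on the event $M=1-o(1)$ to obtain $\psi'_+(\beta_{\rm c})\ge\sqrt2-o(1)$.

Part (a) now follows from Eq. (15), because $\psi'$ is nondecreasing and lies in $[0,2]$. ∎

Part (a) determines $T_{\rm c}$ uniquely. Finally, we take the limits in $p$ and $S$. Let $g_\infty$ be the pressure of the $S=1/2$ model on $\mathbb Z^4$ that has a unit four-spin coupling on every elementary square parallel to the $(1,2)$ plane or the $(3,4)$ plane.

**Corollary.**

(a) For fixed finite $S\ge1$, $T_{\rm c}$ converges as $p\to\infty$ to the solution $T_\infty$ of $g_\infty(1/T_\infty)=\log(S+\frac12)$. Moreover,
$$\frac2{\log(2S+1)}<T_\infty\le\frac2{\operatorname{arccosh}(S+\frac12)}.\tag{16}$$

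(b) For each fixed large $p$, $T_{\rm c}$ converges as $S\to\infty$ to the finite, positive transition temperature of the continuous-spin model. That model satisfies
$$2/T_{\rm c}=\log(2p\log p)+o(1),\qquad\Delta Q=2-o(1).$$

*Proof.* (a) We use a change of variables in the spirit of Ref. [3]. Write $\sigma_{x,y}=w_{x,y}w_{x+1,y}w_{x,y+1}w_{x+1,y+1}$. With free boundaries, uniform signs $w$ produce uniform signs $\sigma$. The horizontal and vertical bonds become
$$w_{x,y}w_{x+p,y}w_{x,y+1}w_{x+p,y+1},\qquad w_{x,y}w_{x+1,y}w_{x,y+p}w_{x+1,y+p}.$$

Put $x=x_3+px_1$ and $y=x_2+px_4$, with $0\le x_2,x_3<p$. Delete the horizontal terms with $x_2=p-1$ and the vertical terms with $x_3=p-1$. This removes $2/p$ terms per site and leaves the four-dimensional model on a slab of cross section $p\times p$. Assembling $\mathbb Z^4$ from such slabs adds $2/p$ terms per site. Hence $|g_p-g_\infty|\le4\beta/p$.

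Theorem 2(b) and Eq. (11) now give the convergence and the upper bound in Eq. (16). For the strict lower bound, flip arbitrary subsets of $2\mathbb Z^4$ in the all-plus state. Each flip breaks eight squares, and different flips share none. Thus
$$g_\infty\ge2\beta-\log2+\tfrac1{16}\log(1+e^{-16\beta}).$$

(b) A uniform spin on $[-1,1]$ can be coupled to a uniform spin of magnitude $S$ within distance $O(1/S)$. The two pressures therefore differ by $O(\beta p/S)$. By convexity, the derivatives converge wherever the limiting pressure is differentiable.

For large $p$ and every $S$, Theorem 2(a) gives $\psi'\le\frac12$ below $\beta_{\rm c}$ and $\psi'\ge1$ above it. The transition points must therefore converge. The two formulas are Theorem 2 with $e^\Lambda=p\log p$. ∎

## IV. Summary

We have studied spin-$S$ Ising models with $p$-spin interactions for large $p$. On the chain, the free energy converges to $-T\log\max\{2S+1,2\cosh\beta\}$.

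On the square lattice, the transition is first order above a single threshold $p_0$ for all $S\ge1$, including continuous spins. The latent heat is at least $\sqrt2-o(1)$, and it tends to its largest possible value 2 when both $S$ and $p$ diverge. A first-order transition also persists under any fixed ferromagnetic two-body coupling, once $p$ is large enough. Any coupling at which it disappears must therefore diverge with $p$.

Table I compares Eq. (16) with the simulations of Ref. [8]. For $S=2$, the limit lies above the reported values for $p=4$ and $5$. Combined with those data, it implies that $T_{\rm c}$ is not monotone in $p$.

**Table I.** Transition temperatures for $J_2=0$. The entries for $p=3,4,5$ are quoted from Ref. [8]. The last column is Eq. (16), rounded outward.

| $S$ | $p=3$ | $p=4$ | $p=5$ | $p\to\infty$ |
|---|---|---|---|---|
| 1 | 1.6659 | 1.6869 | 1.7194 | 1.820–2.079 |
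| 3/2 | 1.3986 | 1.3989 | 1.4133 | 1.442–1.519 |
| 2 | 1.2500 | 1.2343 | 1.2360 | 1.242–1.277 |

Several questions remain. Our estimates do not reach $p=3,4,5$. They also do not apply to $S=1/2$, where the moduli are constant. We have proved a jump of the energy, but not a jump of the Fourier order parameter of Ref. [8], and we have not excluded weaker singularities at other temperatures. The existence of a tricritical point in $J_2$ at fixed $p$ is also open.
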